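# Loss of memory and chaos in many-server networks with time-varying arrival rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the fluid model of an open single-class network of many-server queues, with abandonment, retrials and time-varying arrival rates, forgets its initial state. It does if no station with nonexponential service lies on a routing cycle. In particular, the $G_t/GI/s_t+GI$ fluid queue does. The exponential assumption cannot be relaxed. Take any nonexponential service distribution with a density and finite variance. One station with that distribution and three Markovian stations, arranged in a cycle with constant staffing and routing, can be driven by periodic arrivals so that a backlog, observed once per period, follows any prescribed continuous interval map to any accuracy. Multiple regimes, subharmonic responses and chaos all occur. For lognormal service times no retrials are needed. In the stochastic networks, loss of memory makes the fluid limit uniform in time. Without it, uniformity can fail, and the approach to periodic steady state can take a time exponential in the number of servers.

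*AMS subject classifications.* Primary 60K25; secondary 90B22, 37E05, 60F17.

*Key words and phrases.* Many-server queues, time-varying arrivals, customer abandonment, retrials, fluid networks, asymptotic loss of memory, chaos, metastability.

## 1. Introduction

This paper takes up the large-time question behind the many-server theory of Liu and Whitt [9, 12, 13]. That theory approximates the content of a large system with time-varying arrivals and abandonment by

$$X^n(t)\approx nX(t)+\sqrt n\,\hat X(t), \tag{1.1}$$

where $X$ solves a fluid model and $\hat X$ is Gaussian. The limit theorem in [13] concerns one station with exponential service, over a bounded time interval, with known initial conditions.

A call center or hospital, however, repeats its daily cycle for years. Its service times are often close to lognormal [2], and its customers come back. To use even the first term of (1.1), one runs the fluid model from a convenient initial state until it settles into a daily pattern. This presumes *asymptotic loss of memory* (ALOM), which was proved in [10] for one station with exponential service.

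We determine the service distributions for which ALOM holds in all networks. There are three results.

1. ALOM holds whenever every station on a routing cycle has exponential service (Theorem 3.1). This covers a single station, and every feedforward network, with general service and patience distributions.
2. Every nonexponential service distribution destroys ALOM in some four-station cycle. In fact, such a cycle can imitate an arbitrary continuous interval map (Theorem 4.1, our main result).
3. The distinction carries over to the stochastic networks (Theorem 5.1).

The mechanism is simple. An extra customer who enters service just before an overload displaces a fresh customer by a partly served one. With exponential service this exchange has no effect. Otherwise, extra input can *lower* the outflow at some later times. Since fluid is conserved, the outflow at the remaining times must then rise by more than the extra input. The station is thus an amplifier, and a cycle can feed the amplified disturbance back to it.

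For one station with time-varying parameters, the closest results are [10] and the periodic Markovian limits of Puhalskii [18]. With constant arrival rate, convergence to equilibrium was proved for certain classes of service distributions in [14] and [1]. Deterministic service, which has no density, is known to prevent it [11]. Time-varying networks were introduced in [15] for Markovian stations and in [9] for fluid stations; see [16] for retrials.

Bistability, oscillation and chaos are known in networks with alternative routing [7], priorities [20] or switching controls [3, 17]. Multiclass priority networks can even simulate counter machines [6], and we share with that work the idea of storing numbers in buffers. Our networks have one class, first-come first-served (FCFS) service and no control. To our knowledge such behavior has not been found in them before.

Section 2 defines the model, and Sections 3–5 state the results. They are proved in Sections 6–8. Section 9 gives an explicit retrial queue with two regimes, and Section 10 discusses the scope of the results.

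## 2. The network and its fluid model

There are finitely many FCFS stations with unlimited waiting room. Station $j$ has a bounded positive staffing function $s_j$, a service-time c.d.f. $G_j$ and a patience c.d.f. $F_j$. Write $G^c=1-G$. We assume throughout that:

- each $G_j$ has a density $g_j$, mean $1/\mu_j$ and finite variance;
- each $F_j$ has a density $f_j$, with hazard rate $f_j/F_j^c$ between constants $0<\underline\theta\le\bar\theta<\infty$.

A customer served at station $i$ goes next to station $j$ with probability $p_{ij}$. A customer who abandons there does so with probability $q_{ij}$. All others leave. The network is open, in the sense that there are numbers $v_j\ge1$ with

$$\sum_j p_{ij}v_j\le v_i-1,\qquad \sum_j q_{ij}v_j\le v_i-1\qquad\text{for all } i. \tag{2.1}$$

The routing graph has an arc $i\to j$ if $p_{ij}+q_{ij}>0$. Loops count as cycles.

We use the fluid model of [8, 9, 12] on the whole time axis, so that initial conditions are produced by past arrivals. A *solution* specifies at each station a bounded, locally absolutely continuous content $X\ge0$ and a head-of-line waiting time $w\ge0$. It also specifies nonnegative, locally integrable rates of arrival $a$, entry into service $k$, service completion $d$ and abandonment $r$. These satisfy

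$$\dot X=a-d-r,\qquad B=X\wedge s,\qquad Q=X-B, \tag{2.2}$$

$$B(t)=\int_0^\infty k(t-x)G^c(x)\,dx,\qquad d(t)=(g*k)(t)=\int_0^\infty k(t-x)g(x)\,dx, \tag{2.3}$$

$$Q(t)=\int_0^{w(t)}a(t-x)F^c(x)\,dx,\qquad r(t)=\int_0^{w(t)}a(t-x)f(x)\,dx, \tag{2.4}$$

where $t-w(t)$ is nondecreasing and $w(t)=0$ whenever $Q(t)=0$. The stations are linked by

$$a_j=\lambda_j+\sum_i(p_{ij}d_i+q_{ij}r_i), \tag{2.5}$$

where the external arrival rates $\lambda_j\ge0$ are bounded. It follows that $\dot B=k-d$ and $\dot Q=a-k-r$. The requirement $k\ge0$ is the feasibility of the staffing function assumed in [13].

If patience is exponential with rate $\theta$, then (2.4) amounts to $r=\theta Q$. To recover $w$, take $t-w(t)$ to be the largest $\ell\le t$ with $\int_{-\infty}^{\ell}a(u)e^{\theta u}du=\int_{-\infty}^tk(u)e^{\theta u}du$.

All solutions with $\lambda_j\le\bar\lambda$ obey a common bound

$$X_j(t)\le C,\qquad \int_t^{t+1}(a_j+k_j)\le C,\qquad t\in\mathbb R. \tag{2.6}$$

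Indeed, $G^c(h)\int_{t-h}^tk\le\sup s$, which bounds the integrals of $k$ and $d$. Next, $\underline\theta Q\le r\le\bar\theta Q$. By (2.1), $Z=\sum v_jX_j$ satisfies $\dot Z\le\sum v_j\lambda_j-\sum r_j\le C'-C''Z$, so $Z\le C'/C''$. This bounds $X$ and $r$, and then (2.5) bounds the integrals of $a$.

With constant staffing, $\dot X=0=r$ almost everywhere on $\{X=s\}$. Hence

$$k=a\ \text{ a.e. on }\{X\le s\},\qquad k=d\ \text{ a.e. on }\{X>s\}. \tag{2.7}$$

We often use Gronwall's lemma in this form: a locally bounded $N\ge0$ on $[0,\infty)$ vanishes if $N(t)\le\int_0^tN(t-x)\gamma(x)dx$ for a locally integrable $\gamma\ge0$.

**Lemma 2.1 (Continuation).** *Let staffing be constant and patience exponential. A solution on $(-\infty,0]$ with bounded $k$ has a unique continuation for any bounded external rates. On bounded intervals, $X$ is a Lipschitz function of $\lambda\in L^1$, with a constant independent of the past.*

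*Proof.* Let $\Lambda,D,R,K$ be the integrals of $\lambda,d,r,k$ from time $0$. Then $X$ is an affine function of $(\Lambda,D,R)$, $K=X\wedge s-B(0)+D$, and

$$D(t)=D^0(t)+\int_0^tK(t-x)g(x)\,dx,\qquad R(t)=\theta\int_0^t(X-s)^+,$$

where the Lipschitz function $D^0$ is determined by the past. These are Volterra equations with Lipschitz nonlinearities, as in [19]. For large $\beta$, Picard iteration contracts in the norm $\sup_te^{-\beta t}|\cdot|$ and keeps the derivatives bounded in that norm. This gives a unique locally Lipschitz solution, with the stated dependence on $\lambda$.

By (2.5) and (2.7), the negative parts of the $k_j$ satisfy a homogeneous Gronwall inequality, so they vanish. The inequality for $\dot Z$ shows that $X$ is bounded. ∎

## 3. Networks that forget

A network has **ALOM** if for all $\bar\lambda,\varepsilon>0$ there is an $L$ with the following property. For every $t$, any two solutions whose external rates are bounded by $\bar\lambda$ and agree after time $t-L$ satisfy $|X(t)-\tilde X(t)|\le\varepsilon$.

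**Theorem 3.1 (Loss of memory).** *If every station on a cycle of the routing graph has exponential service, then the network has ALOM. In particular, the $G_t/GI/s_t+GI$ fluid queue has ALOM.*

No assumption is made on the pattern of underloading, critical loading and overloading.

**Corollary 3.1 (Periodic steady state).** *In the setting of Theorem 3.1, let $s$ and $\lambda$ be $T$-periodic. All solutions with external rates $\lambda$ on $[0,\infty)$ are asymptotic to one and the same $T$-periodic function.*

## 4. Networks that do not forget

Fix a service-time c.d.f. $G$. For an age $x$ with $G^c(x)>0$, let $G_x$ be the residual c.d.f., given by $G_x^c(t)=G^c(x+t)/G^c(x)$. Let $U_x$ be the renewal function of a permanently busy server whose first customer has age $x$. Thus $U_x=G_x+g*U_x$, with both $U_x$ and $G_x$ zero on $(-\infty,0)$.

Consider the cycle $1\to2\to3\to4\to1$, with routing probabilities

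$$p_{12}=p_{23}=p_{34}=1,\qquad p_{41}=p<1,\qquad q_{23}=\rho\in\{0,1\},$$

and all others zero. Condition (2.1) holds with $v_1=4/(1-p)$ and $v_{j+1}=v_j-1$. Station 2 has staffing $1$, service c.d.f. $G$ and exponential patience with rate $\theta$. The other stations have constant staffing, exponential service and exponential patience. We treat two cases.

- **(i)** $G$ is not exponential, $\rho=1$, and $\theta$ is sufficiently large.
- **(ii)** $U_x-U_0$ fails to be nondecreasing for some $x$, $\rho=0$, and $\theta$ is sufficiently small.

The thresholds for $\theta$ depend only on $G$.

**Theorem 4.1 (Arbitrary dynamics).** *Assume (i) or (ii). Let $\phi:[0,1]\to[0,1]$ be continuous, and let $\varepsilon>0$. One can choose $p$, the parameters of stations 1, 3 and 4, numbers $S,T>0$, and $T$-periodic step functions $\lambda_1,\dots,\lambda_4$ so that the following holds.*

*Start the network empty at time $-1$. During $[-1,0)$ feed only station 1, at a rate $\xi\ge0$. From time $0$ on, use the rates $\lambda_j$. Put $x_i=X_1(iT)/S$. Then each $x_i$ is continuous in $\xi$, and $x_0$ takes every value in $[0,1]$. If $x_0\le1$, then*

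$$x_i\in[0,1]\quad\text{and}\quad |x_{i+1}-\phi(x_i)|\le\varepsilon\qquad\text{for all } i\ge0. \tag{4.1}$$

**Remark 4.1 (No retrials).** In case (ii) every abandoning customer leaves, as in [9]. By Blackwell's renewal theorem, $U_x(t)-U_0(t)\to1-\mu m_x$, where $m_x$ is the mean of $G_x$. So (ii) applies whenever some $m_x$ exceeds $1/\mu$. This includes every lognormal distribution, for which $m_x\to\infty$. It also includes every distribution with coefficient of variation above $1$, since half the second moment equals $\int_0^\infty m_xG^c(x)dx$.

**Corollary 4.1 (Multiple regimes, subharmonics and chaos).** *Under (i) or (ii), each of the following occurs for a suitable choice in Theorem 4.1.*

*(a) Given any map $\sigma$ of $\{1,\dots,M\}$ into itself, there are disjoint closed intervals $I_1,\dots,I_M\subset(0,1)$ such that $x_0\in I_l$ implies $x_i\in I_{\sigma^i(l)}$ for all $i$.*

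*(b) For every sequence $(\omega_i)$ of zeros and ones there is a $\xi$ such that $x_i\le0.3$ whenever $\omega_i=0$ and $x_i\ge0.7$ whenever $\omega_i=1$.*

In (a), the identity map gives $M$ coexisting regimes, and a cyclic permutation gives a pattern that repeats every $M$ periods. In (b), every sequence of good and bad days arises under the same daily demand.

**Corollary 4.2 (Characterization of exponential service).** *All networks in which each service c.d.f. is either $G$ or exponential have ALOM if and only if $G$ is exponential.*

## 5. The stochastic networks over long horizons

Let staffing be constant, patience exponential and $\lambda$ $T$-periodic. Network $n$ starts empty at time $0$. It has $\lceil ns_j\rceil$ servers and Poisson external arrivals of rate $n\lambda_j(t)$ at station $j$. Arrivals, service times, patience times and routing decisions are mutually independent. Let $X^n$ be the vector of customer counts, let $\bar X^n=X^n/n$, and let $X$ be the fluid solution that starts empty at time $0$.

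**Theorem 5.1 (Uniform fluid limit and metastability).**

*(a) If the fluid network has ALOM, then for each $\varepsilon>0$ there is a $\beta>0$ such that, for large $n$,*

$$\sup_{t\ge0}\mathbb P\big(|\bar X^n(t)-X(t)|>\varepsilon\big)\le e^{-\beta n}.$$

*(b) Under (i) or (ii), the four-station cycle can be chosen as follows. For each $n$, the law of $X^n(iT)$ converges as $i\to\infty$. Yet for some $\beta>0$ and all large $n$, with probability at least $1-e^{-\beta n}$,*

$$\bar X_1^n(iT)\le0.2S\ \text{ for even } i,\qquad \bar X^n_1(iT)\ge0.8S\ \text{ for odd } i, \tag{5.1}$$

*simultaneously for all $i\le e^{\beta n}$. The fluid solution satisfies (5.1) for all $i$. For every $n$,*

$$\sup_{t\ge0}\mathbb P\big(|\bar X^n_1(t)-X_1(t)|\ge0.3S\big)\ge1/2. \tag{5.2}$$

Thus in (b) a periodic steady state exists, but the system stays away from it for an exponentially long time. Even the first term of (1.1) fails to hold uniformly in $t$.

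## 6. Proof of Theorem 3.1: loss of memory

We treat a single station with general service, then stations with exponential service, and finally assemble the network. For two solutions with the same staffing, write $\Delta X=\tilde X-X$, and so on.

### 6.1. Comparing two queues

At one station put

$$E(t)=\int_0^{w\wedge\tilde w}\Delta a(t-x)F^c(x)\,dx,\qquad \zeta=\Delta Q-E.$$

If $w\le\tilde w$, then $\zeta(t)=\int_w^{\tilde w}\tilde a(t-x)F^c(x)dx\ge0$, and symmetrically otherwise. Splitting $\Delta r$ in the same way gives a function $\theta(t)\in[\underline\theta,\bar\theta]$ such that

$$\Delta r(t)=\theta(t)\zeta(t)+\int_0^{w\wedge\tilde w}\Delta a(t-x)f(x)\,dx. \tag{6.1}$$

### 6.2. One station with general service

**Lemma 6.1.** *Fix $G$ and $F$. Consider a sequence of pairs of solutions of (2.2)–(2.4), all satisfying (2.6) with one constant, the two members of each pair having the same staffing. If $\Delta a\to0$ in $L^1_{\rm loc}(\mathbb R)$, then $\Delta X\to0$ locally uniformly and $\Delta d,\Delta r\to0$ in $L^1_{\rm loc}(\mathbb R)$.*

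*Proof.* **Step 1: a linear system.** By (6.1), $\Delta r=\theta(t)\Delta Q+e_0$, where

$$|e_0(t)|\le\bar\theta\int_0^\infty|\Delta a(t-x)|e^{-\underline\theta x}dx.$$

So $e_0\to0$ locally uniformly. Put

$$\kappa(t)=\int_0^t\Delta k,\qquad y=\kappa+\Delta Q,\qquad\delta=\kappa-\Delta B.$$

Then $\Delta X=y-\delta$, and by (2.2), $\Delta B=\alpha\Delta X$ with $0\le\alpha(t)\le1$. Integrating (2.3) by parts and using $\dot Q=a-k-r$, we obtain

$$\dot y=\beta(\delta-y)+e,\qquad\delta=g*\kappa,\qquad\kappa=\alpha y+(1-\alpha)\delta, \tag{6.2}$$

where $e=\Delta a-e_0$ and

$$\underline\theta(1-\alpha)\le\beta\le\bar\theta(1-\alpha). \tag{6.3}$$

Let $\mathcal E$ be the set of pairs $(y,\delta)$ on $\mathbb R$ that solve (6.2) with $e=0$, for some measurable $\alpha\in[0,1]$ and $\beta$ satisfying (6.3), and for which $y-\delta$ is bounded and $\delta$ is uniformly continuous.

By (2.6), $|\kappa(t)-\kappa(u)|\le C(1+|t-u|)$. Therefore

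$$|\delta(t+h)-\delta(t)|\le C\int_{\mathbb R}(1+|x|)\,|g(x+h)-g(x)|\,dx,$$

which tends to $0$ with $h$. Along a subsequence, then, $(y,\delta)$ converges locally uniformly and $(\alpha,\beta)$ converges weak-$*$. The limit lies in $\mathcal E$. In the same way, the translates of a bounded element of $\mathcal E$ have limit points in $\mathcal E$. We will show that every element of $\mathcal E$ is constant, with $y=\delta$.

**Step 2: a comparison estimate.** Let $(y,\delta)\in\mathcal E$, and fix $t_0$, $b$ and $\varepsilon\ge0$. Suppose that $|y(t_0)-b|\le\varepsilon$ and

$$\int_t^\infty\big(|\kappa(t_0+t-x)-b|-\varepsilon\big)^+g(x)\,dx\le\varphi(t),\qquad t\ge0,$$

where $\varphi$ is nonincreasing and integrable. Let $1/C_G=\inf_t\{G^c(t)+\int_0^tG^c\}>0$. We claim that

$$|y-b|\vee|\delta-b|\le\varepsilon+C_G\Big(\varphi(0)+\int_0^\infty\varphi\Big)\quad\text{on }[t_0,\infty). \tag{6.4}$$

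We may take $t_0=b=0$. The function $H(t)=\varepsilon+C_G(\varphi(0)+\int_0^t\varphi)$ is nondecreasing, and

$$H(t)-\int_0^tH(t-x)g(x)dx=H(0)G^c(t)+\int_0^t\dot H(t-x)G^c(x)dx\ge\varepsilon G^c(t)+\varphi(t).$$

Hence, for either sign, $(y_1,\delta_1)=(H\pm y,H\pm\delta)$ satisfies $y_1(0)\ge0$ and

$$\dot y_1\ge\beta(\delta_1-y_1),\qquad\delta_1(t)\ge\int_0^t[\alpha y_1+(1-\alpha)\delta_1](t-x)g(x)dx.$$

So $N=y_1^-\vee\delta_1^-$ satisfies $N(t)\le\int_0^tN(t-x)(\bar\theta+g(x))dx$. Thus $N=0$, which proves (6.4).

Apply (6.4) with $b=\delta(t_0)$, $\varepsilon=\sup|y-\delta|$ and $\varphi(t)=C\int_t^\infty(1+x-t)g(x)dx$. This $\varphi$ is integrable because $G$ has finite variance. The resulting bound does not depend on $t_0$, so every element of $\mathcal E$ is bounded.

**Step 3: a strong maximum principle.** Let $(y,\delta)\in\mathcal E$ be nonnegative, with $y(0)\delta(0)=0$. We show that $y=\delta=0$ on a left half-line. The argument adapts the Choquet–Deny lemma of renewal theory [5, Chapter XI].

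Suppose first that $y>0$ everywhere, so that $\delta(0)=0$. If $\delta(t)=0$, then $\kappa(t-x)=0$ for $G$-almost every $x$. At those points $\alpha=0$ and $\delta=0$. By continuity, $\delta$ vanishes on $t-\operatorname{supp}G$.

The support of $G$ has positive Lebesgue measure. By Steinhaus's theorem, the additive semigroup it generates contains an interval, and hence a half-line. So $\delta=0$ on a left half-line. Since $\delta=g*\kappa$, also $\kappa=0$ almost everywhere on a left half-line. There $\alpha=0$ and $\dot y\le-\underline\theta y$, contradicting the boundedness of $y$.

Thus $y(t^*)=0$ for some $t^*$. Since $\dot y\ge-\bar\theta y$, we have $y=0$ on $(-\infty,t^*]$. On that half-line $\beta\delta=0$ almost everywhere. So $\kappa=0$ there by (6.3), and hence $\delta=0$.

**Step 4: conclusion.** Let $(y,\delta)\in\mathcal E$ and $M=\sup(y\vee\delta)$. Some limit $(y^*,\delta^*)$ of its translates attains $M$ at time $0$. By Step 3 applied to $(M-y^*,M-\delta^*)$, this limit equals $(M,M)$ on a left half-line. So for any $\varepsilon$ and $L$, both $y$ and $\delta$ are within $\varepsilon$ of $M$ on some interval $[t_0-L,t_0]$.

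Now (6.4), with $b=M$ and $\varphi(t)=CG^c(t+L)$, shows that $y(t),\delta(t)\to M$ as $t\to\infty$. By symmetry they also converge to $\inf(y\wedge\delta)$. Hence $y=\delta$ is constant.

Return to the sequence of pairs. There $\kappa$ lies between $y$ and $\delta$, and $\kappa(0)=0$. So $y,\delta,\kappa\to0$ locally uniformly, and therefore so do $\Delta X$ and $\Delta r$. Finally, for smooth compactly supported $g_1$,

$$\Delta d=\dot g_1*\kappa+(g-g_1)*\Delta k.$$

The first term tends to $0$ locally uniformly. The second has $L^1$ norm at most $C\|g-g_1\|_1$ on each unit interval, which can be made arbitrarily small. ∎

### 6.3. One station with exponential service

The next lemma is a form of the $L^1$ contraction typical of order-preserving conservative systems [4].

**Lemma 6.2.** *For two solutions at a station with exponential service, there are functions $V$ and $\Theta$ such that*

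$$|\Delta X|\le V\le C,\qquad dV\le(|\Delta a|-\Theta)\,dt,$$

*and, almost everywhere,*

$$|\Delta d|+|\Delta r|\le\Theta,\qquad(\mu\wedge\underline\theta)V\le\Theta\le(\mu\vee\bar\theta)V.$$

*Here $C$ depends only on $\underline\theta$ and the constant in (2.6).*

*Proof.* The function $\ell(t)=t-(w\wedge\tilde w)(t)$ is nondecreasing. Replace it by its right-continuous version, which changes $E$ and $\zeta$ at only countably many times. Define $\bar E$ like $E$, with $|\Delta a|$ in place of $\Delta a$. Put

$$Y=\Delta X-E=\Delta B+\zeta,\qquad V=|Y|+\bar E,$$

$$\Theta(t)=\mu|\Delta B|+\theta(t)|\zeta|+\int_{\ell(t)}^t|\Delta a(u)|f(t-u)\,du.$$

If $\Delta B>0$, then $B<s$, so $w=0$ and $\zeta\ge0$. The case $\Delta B<0$ is symmetric. Hence $|Y|=|\Delta B|+|\zeta|$ almost everywhere. Together with $d=\mu B$ and (6.1), this gives every assertion except the differential inequality.

Let $\tau(u)=\inf\{t:\ell(t)\ge u\}$. Arrivals at time $u$ contribute to $E(t)$ exactly when $u\le t<\tau(u)$. Let $\nu$ and $\bar\nu$ be the images under $\tau$ of the measures $\Delta a(u)F^c(\tau(u)-u)du$ and $|\Delta a(u)|F^c(\tau(u)-u)du$. Then $|\nu|\le\bar\nu$, and by Fubini's theorem

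$$dE=\Big(\Delta a-\int_{\ell(t)}^t\Delta a(u)f(t-u)du\Big)dt-d\nu.$$

The same formula holds for $\bar E$, with $|\Delta a|$ and $\bar\nu$. By (2.2) and (6.1), $dY=-(\mu\Delta B+\theta(t)\zeta)dt+d\nu$. Therefore

$$d|Y|\le-(\mu|\Delta B|+\theta(t)|\zeta|)dt+d\bar\nu.$$

Adding $d\bar E$ completes the proof. ∎

### 6.4. The network

If ALOM fails, then after shifting time there is a sequence of pairs of solutions, satisfying (2.6) uniformly, with $\Delta\lambda\to0$ in $L^1_{\rm loc}$ but $|\Delta X(0)|>\varepsilon$.

Order the strongly connected components of the routing graph so that arcs between components point forward. We prove the conclusions of Lemma 6.1 for one component after another. At each station $j$ of the current component $\mathcal C$, let $e_j$ be the difference of the inflows from outside $\mathcal C$. By induction, $e_j\to0$ in $L^1_{\rm loc}$.

If $\mathcal C$ is a single station without a loop, Lemma 6.1 applies. Otherwise all service in $\mathcal C$ is exponential. By Lemma 6.2 and (2.1), $V=\sum_{j\in\mathcal C}v_jV_j$ satisfies

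$$dV\le\sum_{j\in\mathcal C}(v_j|e_j|-\Theta_j)\,dt\le\Big(\sum_{j\in\mathcal C}v_j|e_j|-\gamma V\Big)dt$$

for a constant $\gamma>0$. Since $V$ is uniformly bounded, $V\to0$ locally uniformly, and the conclusions follow from Lemma 6.2. Thus $\Delta X(0)\to0$, a contradiction. This proves Theorem 3.1. ∎

For Corollary 3.1, note that $X(\cdot+iT)$ is a solution whose external rates agree with those of $X$ after time $0$. By ALOM, $\sup_i|X(t+iT)-X(t)|\to0$ as $t\to\infty$. So $X(\cdot+iT)$ converges uniformly on $[0,\infty)$ to a periodic function. By ALOM again, the limit is the same for all solutions. ∎

## 7. Proof of Theorem 4.1: arbitrary dynamics

We first describe the roles of the stations. Station 1 stores a number as its backlog and releases it in many small slices. Station 2 amplifies each slice. Station 3 is a gate: when flooded with external arrivals, its output does not depend on what station 2 sends. The times at which the gate is open determine the gain applied to each slice. Station 4 adds up the results and returns the sum to station 1.

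### 7.1. Station 2 is an amplifier

Consider station 2 alone, and write $z=d+\rho r$ for the flow it passes on. Let $0<c<\mu$. For a step function $u\ge0$ with bounded support in $[0,\infty)$, let $z[u]$ be this flow when the arrival rate is $c+u$. Before time $0$ the station is at rest, with $k=c$ and $X=c/\mu<1$.

**Lemma 7.1.** *Under (i) or (ii), there are $c$, $L_0$ and step functions $0\le u^0\le u^1$, supported in $[0,L_0]$, such that*

$$\int_0^{L_0}\big(z[u^1]-z[u^0]\big)^+>\int_0^{L_0}(u^1-u^0),\qquad\int_0^{L_0}\big(z[u^1]-z[u^0]\big)^->0.$$

*Proof.* Fix $x>0$ with $G^c(x)>0$, and $W\ge2$; both are specified below. Let $h\downarrow0$, and take

$$c=h,\qquad u^0=\frac Wh1_{[x,x+h)},\qquad u^1=u^0+\frac1{2h}1_{[0,h)}.$$

Let $\theta\ge h^{-2}$ in case (i) and $\theta\le h^2$ in case (ii). All estimates are uniform in such $\theta$. The symbol $\Delta$ compares input $u^1$ with input $u^0$.

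Before time $x$ there is no queue, and $B(x)=\pi+o(1)$, where $\pi=0$ for $u^0$ and $\pi=G^c(x)/2$ for $u^1$. Since $G$ is continuous, only $o(1)$ fluid completes service during $[x,x+h]$. The burst therefore fills the servers, and $1-\pi+o(1)$ fluid enters service in that interval. In the limit, the fluid in service at time $x+h$ consists of mass $\pi$ of age $x$ and mass $1-\pi$ of age $0$.

*Case (i).* Take $W=2$ and choose $x$ with $G_x\ne G$. Here $Q\le\sup a/\theta=O(h)$, so only $o(1)$ fluid enters service in a bounded interval after $x+h$. Hence

$$\Delta X(x+h+t)\to\tfrac12G^c(x)\,[G_x^c(t)-G^c(t)].$$

The limit vanishes at $t=0$ and at infinity, but not identically. So it is larger at some $t_2$ than at some $t_1<t_2$. Between the corresponding times the inputs agree and $\Delta z=-\Delta\dot X$. The integral of $\Delta z$ over that interval thus has a negative limit.

*Case (ii).* Choose $x$ and $t_1<t_2$ with $(U_x-U_0)(t_2)<(U_x-U_0)(t_1)$. Take $W=3+U_0(t_2)$. Then $Q(x+h)\ge W-1-o(1)$, and abandonment over bounded intervals is $o(1)$.

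While the queue is nonempty, $k=d$. So the cumulative service completions after time $x+h$ solve a renewal equation, whose forcing term converges locally uniformly to $\pi G_x+(1-\pi)G$. Its solution converges to $\pi U_x+(1-\pi)U_0\le1+U_0$. Hence the queue stays nonempty until $x+h+t_2$. The integral of $\Delta z$ over $[x+h+t_1,x+h+t_2]$ converges to $G^c(x)/2$ times the increment of $U_x-U_0$, which is negative.

In both cases, with $t_3=x+t_2+1$, there is a $\beta>0$ such that $\int_0^{t_3}(\Delta z)^-\ge\beta$ for small $h$.

Now use input $u^1$. For $t\ge0$ the queue is empty at time $-t$, so

$$\int_{-t}^{1/h-t}k\le\int_{-t}^{1/h-t}a\le W+\tfrac32.$$

By (2.3), $\int_0^{1/h}B\le(W+\frac32)/\mu$. So at some time $L_0\in[t_3,1/h]$ we have $B(L_0)=O(h)$, and therefore $X(L_0)=O(h)$. In case (ii), also $\int_0^{L_0}r\le\theta L_0(W+\frac32)=O(h)$. Flow conservation gives $\int_0^{L_0}\Delta z\ge\frac12-O(h)$. Thus

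$$\int_0^{L_0}(\Delta z)^+\ge\tfrac12+\beta-O(h)>\tfrac12$$

for small $h$. ∎

### 7.2. Choice of the constants

By Lemma 7.1 there are $\gamma_+>1$ and $\gamma_->0$ with

$$\int_0^{L_0}(z[u^1]-z[u^0])^\pm>\gamma_\pm\int_0^{L_0}(u^1-u^0).$$

Choose $p<1$ with $p\gamma_+>1$. Put

$$c_1=c,\qquad\bar u=\sup u^1,\qquad\bar a=c+\bar u,\qquad c_3=2\bar a,$$

and choose $c_4\in(c,c/p)$. Let $b=(u^1-u^0)/M$, with the integer $M$ so large that $b\le c-pc_4$. Let $\eta=\int b$ be the size of one slice.

Positive and negative parts are subadditive. So among the functions $u^0+lb$, $1\le l\le M$, there are $u_+$ and $u_-$ with

$$\int_0^{L_0}(z[u_\pm]-z[u_\pm-b])^\pm>\gamma_\pm\eta.$$

These integrands are continuous. Hence for each $\gamma\in[-\gamma_-,\gamma_+]$ there are $u_\gamma\in\{u_+,u_-\}$ and a finite union of intervals $\mathcal T_\gamma\subset[0,L_0]$ such that

$$\int_{\mathcal T_\gamma}\big(z[u_\gamma]-z[u_\gamma-b]\big)=\gamma\eta. \tag{7.1}$$

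Stations $j=1,3,4$ are given service rate $m$ and staffing $c_j/m$, so that

$$d_j=(mX_j)\wedge c_j.$$

Their patience rates are $1/m$ at stations 1 and 4, and $m$ at station 3. The parameter $m$ is chosen last. Call external rates *admissible* if $\lambda_2\le\bar u$ and $\lambda_3\le c_3$ at all times. Then $a_2\le\bar a$.

**Lemma 7.2.** *Consider the solutions at station 2 with $a\le\bar a$ on $\mathbb R$.*

*(a) They satisfy $k,d,r\le\bar a$, and the flows $z$ have a common modulus of continuity.*

*(b) For each $\varepsilon'>0$ there is an $L>L_0$ such that $\int_{-L}^{L_0}|\Delta a|\le1/L$ implies $\int_0^{L_0}|\Delta z|\le\varepsilon'$.*

*(c) There is an $L_1$ such that $a=c$ on $[t-L_1,t]$ implies $r(t)=0$.*

*Proof.* Since $\dot Q\le\bar a-\theta Q$, we have $r\le\bar a$. If the station starts empty, (2.7) gives $(k-\bar a)^+\le g*(k-\bar a)^+$, so $k,d\le\bar a$. In general, Lemma 6.1 shows that $d$ is the $L^1_{\rm loc}$ limit of the completion rates for the inputs $a1_{[-l,\infty)}$ started empty. So again $d\le\bar a$, and $k\le\bar a$ by (2.7). Then $d=g*k$ and $r=\theta Q$ are equicontinuous.

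Parts (b) and (c) follow from Lemma 6.1, since by Lemma 2.1 future inputs may be changed freely. For (c), compare with the station at rest. ∎

### 7.3. One pass around the cycle

**Proposition 7.1.** *There is a constant $C_*>c$ with the following property. Let $\psi:[0,1]\to(0,1)$ be Lipschitz, with slopes in $[-p\gamma_-,p\gamma_+]$, and let $\varepsilon>0$. For every large integer $N$, with $S=N\eta$, there are $T$ and admissible step functions $\lambda_j$ on $[0,T)$ such that the following holds for all large $m$. Every solution with admissible external rates that equal the $\lambda_j$ on $[0,T)$, and with $X_1(0)\le S$ and $X_4(0)\le C_*$, satisfies*

$$|X_1(T)/S-\psi(X_1(0)/S)|\le\varepsilon,\qquad X_4(T)\le C_*-1.$$

*Proof.* We may assume $\varepsilon<\min\psi$. Let $L$ be given by Lemma 7.2(b) for $\varepsilon'=\varepsilon\eta/2$. Below, $O(1)$ denotes a quantity bounded independently of $N$, $L$ and $m$. The symbol $o(1)$ denotes a quantity that tends to $0$ as $m\to\infty$ with the arrival rates fixed. Both are uniform over the solutions considered.

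**Step 1: the arrival rates.** For $1\le i\le N$ put

$$\gamma_i=\frac Np\Big[\psi\Big(\frac iN\Big)-\psi\Big(\frac{i-1}N\Big)\Big]\in[-\gamma_-,\gamma_+],$$

and write $u_i=u_{\gamma_i}$ and $\mathcal T_i=\mathcal T_{\gamma_i}$. Divide $[0,T_1)$, where $T_1=2NL$, into $N$ slots of length $2L$ with midpoints $t_i$. At time $t_i+t$, for $-L\le t<L$, set

$$\lambda_1=c-pc_4-b(t),\qquad\lambda_2=u_i(t),\qquad\lambda_3=c_31_{\{t\notin\mathcal T_i\}},\qquad\lambda_4=2c_4.$$

Define the constants

$$Y_0=c_4T_1+\sum_{i=1}^N\Big(c_3(2L-|\mathcal T_i|)+\int_{\mathcal T_i}z[u_i-b]\Big),\qquad T_2=\frac{Y_0+2S/p}{c_4-c},$$

$$H=S\psi(0)-pY_0+(1-p)cT_2=S\psi(0)+2S+(c-pc_4)T_2. \tag{7.2}$$

Put $t_0=T_1+1$ and $T=t_0+T_2$. On $[T_1,t_0)$ set $\lambda_1=H$. There are no other external arrivals during $[T_1,T)$.

**Step 2: the fast stations.** The contents $X_1$ and $X_4$ are bounded on $[0,T]$ uniformly in $m$. So total abandonment at stations 1 and 4 is $o(1)$.

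At station 3, $\dot X_3=a_3-mX_3$. Thus $mX_3$ is the convolution of $a_3=\lambda_3+z\le2c_3$ with $me^{-mx}$. Since $\lambda_3$ is a fixed step function and $z$ has a fixed modulus of continuity,

$$\int_0^T|d_3-a_3\wedge c_3|=o(1). \tag{7.3}$$

During $[0,T_1)$ we have $\dot X_4\ge c_4$ whenever $X_4\le c_4/m$. Hence $d_4=c_4$ on $[1/m,T_1]$. Let $\hat b=\sum_ib(\cdot-t_i)$. It follows that $a_1\le c$ on $[0,T_1)$, and $a_1=c-\hat b$ on $[1/m,T_1)$.

**Step 3: slicing.** Let $\tau$ be the first time in $[0,T_1]$ at which $X_1\le c/m$, with $\tau=T_1$ if there is none. Before $\tau$ we have $d_1=c$. Therefore

$$X_1(\tau)=X_1(0)-\int_0^\tau\hat b+o(1).$$

Since $X_1(0)\le S=\int_0^{T_1}\hat b$, in either case $X_1(\tau)=o(1)$ and $\int_0^\tau\hat b=X_1(0)+o(1)$.

From $\tau$ until $T_1$, the content $X_1$ stays at or below $c/m$, and $\dot d_1=m(a_1-d_1)$. Hence

$$\int_\tau^{T_1}|d_1-(c-\hat b)|=o(1),\qquad X_1(T_1)=o(1).$$

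Let $l$ be the number of slots completed by time $\tau$, and put $x=X_1(0)/S$. Then $|l\eta-xS|\le\eta+o(1)$.

In a slot $i\le l$, the input to station 2 is exactly $c+u_i$, measured from time $t_i$. In a slot $i\ge l+2$, it is within $o(1)$ of $c+u_i-b$ in $L^1$. By Lemma 7.2(b), $\int_{\mathcal T_i}z(t_i+t)dt$ is within $\varepsilon'$ of $\int_{\mathcal T_i}z[u_i]$ in the first case, and of $\int_{\mathcal T_i}z[u_i-b]$ in the second. Slot $l+1$ contributes an error of at most $c_3L_0$.

In slot $i$, $a_3\wedge c_3$ equals $z$ on $t_i+\mathcal T_i$ and equals $c_3$ elsewhere. So (7.1) and (7.3) give

$$X_4(T_1)=Y_0+\eta\sum_{i\le l}\gamma_i+\epsilon_1+O(1),\qquad|\epsilon_1|\le N\varepsilon'=\varepsilon S/2.$$

The sum telescopes to $S[\psi(l/N)-\psi(0)]/p$. All internal flows during $[T_1,t_0)$ are $O(1)$. Therefore

$$X_1(t_0)=H+O(1),\qquad pX_4(t_0)=pY_0+S[\psi(x)-\psi(0)]+p\epsilon_1+O(1). \tag{7.4}$$

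For large $N$ this implies $X_1(t_0)>1$ and $X_4(t_0)\le(c_4-c)T_2$.

**Step 4: returning the sum.** Let $\sigma$ be the first time in $[t_0,T]$ at which $X_1=1$, with $\sigma=T$ if there is none. On $[t_0,\sigma]$ we have $a_2=d_1=c$ and $a_3=z\le c_3$. Flow conservation at station 2, the bound $X_2\le1+\bar a/\theta$, Lemma 7.2(c) and (7.3) give

$$\Big|\int_t^{t'}(d_3-c)\Big|\le C_1:=2+\bar a/\theta+\bar aL_1,\qquad t_0\le t\le t'\le\sigma. \tag{7.5}$$

Set $C_*=C_1+c+2$.

Station 4 serves at rate $c_4$ whenever $X_4\ge c_4/m$. Consider the last time before $t$ at which $X_4\le c_4/m$, if there is one. From (7.5) we get, for $t\in[t_0,\sigma]$,

$$X_4(t)\le\big[X_4(t_0)-(c_4-c)(t-t_0)\big]^++C_1+1. \tag{7.6}$$

On the same interval, $X_1+pX_4$ has derivative $pd_3-c-r_1-pr_4$. Hence

$$X_1(t)=H+pX_4(t_0)-pX_4(t)-(1-p)c(t-t_0)+O(1). \tag{7.7}$$

If the bracket in (7.6) is positive, then (7.7) and (7.2) give

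$$X_1(t)\ge H-(c-pc_4)(t-t_0)-O(1)\ge2S-O(1).$$

If it is not, then $X_4(t)\le C_1+1$, and (7.2), (7.4) and (7.7) give

$$X_1(t)=S\psi(x)+(1-p)c(T-t)+p\epsilon_1+O(1). \tag{7.8}$$

In both cases $X_1(t)\ge\varepsilon S/2-O(1)>1$ for large $N$. So $\sigma=T$. At $t=T$ the bracket is not positive. Now (7.6) and (7.8) yield the two assertions. ∎

### 7.4. Completion of the proof

Approximate $\phi$ within $\varepsilon/2$ by a Lipschitz map $\phi_1$ with values in an interval $[\varepsilon_1,1-\varepsilon_1]$, where $\varepsilon_1>0$. Let $\Gamma=p\gamma_+>1$. For a large integer $q$, the map

$$\psi_0=\tfrac12+\Gamma^{-q}(\phi_1-\tfrac12)$$

has slopes in $[-p\gamma_-,p\gamma_+]$. So does the map $\psi_1$ that sends $x$ to the point of $[\varepsilon_1,1-\varepsilon_1]$ nearest to $\frac12+\Gamma(x-\frac12)$. Moreover, $\psi_1^{\,q}\circ\psi_0=\phi_1$.

Let one period consist of a pass for $\psi_0$ followed by $q$ passes for $\psi_1$, with common values of $N$ and $m$. In each pass use a tolerance smaller than both $\varepsilon_1$ and $\varepsilon/(2\sum_{l=0}^q\Gamma^l)$. Let $T$ be the total length. By Proposition 7.1, every solution with admissible rates that follow this schedule on $[0,T)$ satisfies

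$$X_1(0)\le S,\ X_4(0)\le C_*\ \Longrightarrow\ X_1(T)\le S,\ \ X_4(T)\le C_*-1,\ \ \Big|\frac{X_1(T)}S-\phi\Big(\frac{X_1(0)}S\Big)\Big|\le\varepsilon. \tag{7.9}$$

For the initial condition in the theorem, at most $c$ units of fluid are served at station 1 before time $0$. So $X_4(0)\le c<C_*$, and (4.1) follows by induction. Each $x_i$ is continuous in $\xi$ by Lemma 2.1. Finally, $x_0=0$ for $\xi=0$. Since $\dot X_1\ge\xi-c-X_1/m$ on $[-1,0)$, we have $x_0\to\infty$ as $\xi\to\infty$. ∎

### 7.5. Proofs of Corollaries 4.1 and 4.2

For Corollary 4.1(a), choose disjoint closed intervals $I_l\subset(0,1)$ of length $2\varepsilon$. On $I_l$, let $\phi$ equal the midpoint of $I_{\sigma(l)}$.

For (b), let $I_0=[0.1,0.3]$, $I_1=[0.7,0.9]$ and $\varepsilon=0.05$. Choose $\phi$ with $\phi(0.1)=\phi(0.9)=0$ and $\phi(0.3)=\phi(0.7)=1$. Some compact interval $\Xi_0$ of values of $\xi$ is mapped by $x_0$ onto $I_{\omega_0}$.

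Suppose that $x_i$ maps a compact interval $\Xi_i\subset\Xi_0$ onto $I_{\omega_i}$. By (4.1), $x_{i+1}$ takes on $\Xi_i$ both a value at most $0.05$ and a value at least $0.95$. So it maps a compact subinterval $\Xi_{i+1}$ onto $I_{\omega_{i+1}}$. Any $\xi\in\bigcap_i\Xi_i$ has the required property.

Corollary 4.2 follows from Theorem 3.1 and from Corollary 4.1(a) in case (i), with $M=2$ and $\sigma$ the identity. ∎

## 8. Proof of Theorem 5.1: the stochastic networks

We show that, outside an event of exponentially small probability, each period of the stochastic network is close to some fluid solution.

Fix a period index $i\ge0$ and move the time origin to $iT$. Let $K_j,D_j,R_j$ count entries into service, service completions and abandonments in network $n$. A bar denotes division by $n$. For $\delta\in(0,1)$ let $I=[-1/\delta,1/\delta]$. Let $\Omega(n,i,\delta)$ be the event that the following hold at every station.

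- **(E1)** $\bar X^n_j\le C$ on $I$.
- **(E2)** $\bar K_j(l+1)-\bar K_j(l)\le C+\sqrt{|l|}$ for every integer $l\le1/\delta$.
- **(E3)** $|\bar B_j(t)-\int_{(-\infty,t]}G_j^c(t-u)\,d\bar K_j(u)|\le\delta$ for $t\in I\cap\delta\mathbb Z$.
- **(E4)** Over each subinterval of $I$, the scaled numbers of external arrivals and of abandonments are within $\delta$ of $\int\lambda_j$ and $\theta_j\int\bar Q_j$. The scaled numbers routed to $j'$ after service and after abandonment are within $\delta$ of the increments of $p_{jj'}\bar D_j$ and $q_{jj'}\bar R_j$.

In (E4), $\lambda_j$ is taken to be zero before the network starts.

**Lemma 8.1.** *There is a $C$ such that, for each $\delta$ and some $\beta(\delta)>0$, we have $\mathbb P(\Omega(n,i,\delta)^c)\le e^{-\beta(\delta)n}$ for all large $n$ and all $i$.*

*Proof.* For (E1), let $Z=\sum v_jX_j^n$. By (2.1), for small $\vartheta>0$, a service completion or an abandonment multiplies $e^{\vartheta Z}$ by a factor whose mean over the routing decision is at most $1-\vartheta/2$. External arrivals occur at rate $O(n)$. Abandonments occur at rate at least $c'Z-O(n)$ for some $c'>0$. So the drift of $e^{\vartheta Z}$ is at most $(C'n-C''Z)e^{\vartheta Z}$, with $C',C''>0$.

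It follows that $\sup_t\mathbb Ee^{\vartheta Z(t)}\le e^{O(n)}$ and that $e^{\vartheta Z(t)-C'nt}$ is a supermartingale. By the maximal inequality, for large $C$, (E1) fails on a given unit interval with probability at most $e^{-n}$.

For (E2) and (E3), fix a station and a time $t$. Reveal the service times at that station in the order of entry into service. Each entry time is determined by the service times already revealed and by the other primitives. Thus $B(t)$ is a sum of indicators whose conditional means add up to $\Pi=\int_{(-\infty,t]}G^c(t-u)dK(u)$. Hence

$$\mathbb E\exp\{\vartheta B(t)-(e^\vartheta-1)\Pi\}\le1\qquad\text{for every real }\vartheta. \tag{8.1}$$

Take $\vartheta=-1$ and use $B\le ns+1$. This gives $\mathbb P(\Pi>y)\le e^{ns+1-y/2}$. Since $\Pi\ge G^c(h)(K(t)-K(t-h))$, a union bound over $l$ shows that (E2) fails with probability $O(e^{-n})$ if $C$ is large. On the event $\{\Pi\le Cn\}$, (8.1) with small positive and negative $\vartheta$ gives an exponential bound for (E3).

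Finally, on (E1) and (E2), the compensators and the numbers of service completions on $I$ are $O(n)$ for fixed $\delta$. The exponential maximal inequalities for counting processes and Bernoulli sums then give (E4). ∎

**Lemma 8.2.** *Take a sequence of sample points in $\Omega(n,i,\delta)$ along which $n\to\infty$, $\delta\to0$ and $i\to i^*\le\infty$. Along a subsequence, $\bar X^n$ converges locally uniformly to a fluid solution with external rates $\lambda1_{[-i^*T,\infty)}$.*

*Proof.* By (E2), along a subsequence $d\bar K_j$ converges vaguely to a measure $dK_j$ with the same bounds. For grid points $t<t'$, (E3) and flow conservation give

$$\bar D_j(t')-\bar D_j(t)=\int\big[G_j(t'-u)-G_j(t-u)\big]\,d\bar K_j(u)+O(\delta).$$

The integrand is continuous. Its tails are uniformly negligible by (E2), because $\sum_{l\ge1}\sqrt l\,G_j^c(l)<\infty$. Since $\bar D_j$ is monotone, its increments converge locally uniformly to the integrals of $d_j=g_j*dK_j$.

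By (E1) and (E4), along a further subsequence the increments of $\bar R_j$ and of the arrival and routing counts also converge locally uniformly to absolutely continuous limits. Hence so do $\bar X^n$ and the increments of $\bar K_j$, which equal those of $\bar B_j+\bar D_j$. The limit of $\bar X^n$ is bounded by (E1). Now (E3) and (E4) pass to the limit and give (2.2), (2.3), (2.5) and $r_j=\theta_jQ_j$. ∎

*Proof of (a).* Return to the original time origin. We claim that for some $\delta$, all large $n$ and all $i$, the event $\Omega(n,i,\delta)$ implies $|\bar X^n-X|\le\varepsilon$ on $[iT,(i+1)T]$. Otherwise we could apply Lemma 8.2 to a sequence of counterexamples. By ALOM, $X(iT+\cdot)$ converges on $[0,T]$ to the same limit as $\bar X^n(iT+\cdot)$, which is a contradiction. Lemma 8.1 completes the proof. ∎

*Proof of (b).* In Theorem 4.1 take $\varepsilon=0.05$, with $\phi=0.9$ on $[0,0.2]$ and $\phi=0.1$ on $[0.8,1]$. Consider the closed sets

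$$A_0=\{X_1\le0.2S,\ X_4\le C_*\},\qquad A_1=\{0.8S\le X_1\le S,\ X_4\le C_*\}.$$

By (7.9), one fluid period carries each of these sets into the interior of the other, relative to the nonnegative orthant. Since the network starts in $A_0$, the fluid solution satisfies (5.1).

By Lemma 8.2 and contradiction, there is a $\delta$ with the following property for all large $n$ and all $i$. On $\Omega(n,i,\delta)$, if $\bar X^n(iT)$ lies in one of the two sets, then $\bar X^n((i+1)T)$ lies in the other. Lemma 8.1 and a union bound give (5.1), with $\beta=\beta(\delta)/3$.

Next fix $n$, and extend the periodic Poisson arrivals to all of $\mathbb R$. Give each customer in advance a geometric number of laps, together with a patience time and a service time for each possible visit. The sum of these times has finite mean and bounds the customer's stay. Feed the customers to an infinite-server queue with these sums as holding times.

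That queue is empty at time $0$ with positive probability. By ergodicity it is almost surely empty at some time $-lT$, with $l\ge0$. The network is then also empty, whatever earlier time it was started. So the state at time $0$ of the network started at $-iT$ is almost surely constant for large $i$. This proves that the law of $X^n(iT)$ converges in total variation.

One of the events $\{\bar X^n_1<0.5S\}$ and $\{\bar X_1^n>0.5S\}$ has limiting probability at most $1/2$. Letting $i\to\infty$ through even or odd values accordingly gives (5.2). ∎

## 9. An example: a retrial queue with two regimes

The construction in Section 7 is elaborate because it must work for every $G$ and every $\phi$. ALOM can also fail in a single queue with retrials and three bursts of demand per period.

Let the queue have staffing $1$, any service density supported in $[5/4,7/4]$, and exponential patience with rate $1/h$. Served customers leave. An abandoning customer retries with probability $0.9$, after a delay uniform on $[2,2+h]$. Formally, the delay is a second station, with staffing $30$ and exponential patience.

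The system starts empty, and the period is $5$. For each $i\ge0$, bursts of sizes $0.6$, $0.6$ and $0.9$ arrive at times $5i+1$, $5i+2$ and $5i+3$. Each burst is spread evenly over the next $h$ time units.

**Proposition 9.1.** *For small $h$, the amount of fluid abandoning in each period $[5i-\frac12,5i+\frac92)$ is at most $0.55$. If one extra burst of size $2/3$ is added at time $0$, this amount is at least $0.9$ in every period.*

*Proof.* Let $e_h(x)=h^{-1}e^{-x/h}$, and let $g_2$ be the delay density. At the queue, $r\le e_h*a$. So, as long as the delay station is not full,

$$a\le\sum_{l\ge0}0.9^l(g_2*e_h)^{*l}*\lambda.$$

The right side has mass at most $28$ on any interval of length $3$. Hence the delay station never fills. As $h\to0$, the right side concentrates near the integers, uniformly over time.

Consider the windows $[l-0.1,l+0.1]$. The queue length at their endpoints is $o(1)$, and so are the masses of $a$, $k$ and $r$ in each gap between them. Let $\lambda_l,a_l,k_l,r_l$ be the masses in window $l$.

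Fluid that enters service in one window stays in service throughout the next window, and has left before the one after that. Thus, with errors that are $o(1)$ uniformly in $l$,

$$a_l=\lambda_l+0.9\,r_{l-2},\qquad k_l=\min(a_l,\,1-k_{l-1}),\qquad r_l=a_l-k_l.$$

Number the windows of one period $0,\dots,4$. Put $x=a_0$, and suppose that $k_{-1}\le0.2$ and $r_{-1}=o(1)$. Up to $o(1)$, the recursion gives the following values.

| Range of $x$ | $(k_0,\dots,k_4)$ | $(r_0,\dots,r_4)$ | Next $x$ |
|---|---|---|---|
| $[0,\,0.35]$ | $(x,\,0.6,\,0.4,\,0.6,\,0.18)$ | $(0,\,0,\,0.2,\,0.3,\,0)$ | $0.27$ |
| $[0.62,\,0.7]$ | $(x,\,1-x,\,0.6,\,0.4,\,0)$ | $(0,\,x-0.4,\,0,\,0.14+0.9x,\,0)$ | $0.126+0.81x$ |

Each range is mapped into its own interior. In both rows, $k_4<0.2$ and window 4 has spare capacity, so the bound on $r_4$ does not accumulate errors from earlier periods. Both ranges are therefore invariant for small $h$.

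The empty start lies in the first range, and the extra burst puts the system in the second. Up to $o(1)$, total abandonment per period is $0.5$ in the first row and $1.9x-0.26\ge0.918$ in the second. ∎

## 10. Extensions and limitations

The step functions in Theorem 4.1 can be replaced by smooth, strictly positive arrival rates. Smoothing by convolution and mixing with a small positive constant preserve admissibility. By Lemma 2.1, a small $L^1$ change of the rates changes the outcome of one period by a uniformly small amount, so (4.1) persists with $2\varepsilon$ in place of $\varepsilon$.

Theorem 4.1 uses long periods and widely separated rates, and it does not say that typical service systems are chaotic. It does show that, in networks with feedback, no condition on the service distribution short of being exponential can by itself guarantee a unique periodic fluid regime.

Two questions remain open. We have not characterized the service distributions that guarantee ALOM when all abandoning customers leave; case (ii) gives only a sufficient condition for failure. We also have not identified the large-$n$ limit of the periodic steady state in Theorem 5.1(b).
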